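\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Minimax Regret for Infinite-Memory Logistic Prediction\\ with Feedback: A Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a binary sequence in which the log-odds of each symbol are a linear function of all earlier symbols of the same sequence. The coefficient of lag $j$ is unknown and lies in $[-r_j,r_j]$. When the regressors are instead external independent signs, the minimax expected log-loss regret over $T$ rounds is known to be of order $\Gamma_T(r)=\sum_{j\le T}\log(1+(T-j+1)r_j^2)$. We prove that with feedback this formula holds uniformly over the envelopes with $\sum_jr_j\le B$ if and only if $B<2$. For every $B>2$ there are envelopes with $\Gamma_T(r)=O(\log^3T)$ whose regret is of order $\sqrt T$. The quantity that takes over is $\Lambda_T(r)=\sum_{j\le T}\log(1+r_j\sqrt{T-j+1})$, which bounds the regret on every individual sequence. Once $r$ dominates a geometric kernel of mass above $2$ and of sufficient logarithmic width, $\Lambda_T(r)$ is also a lower bound, up to a polylogarithmic factor, for data drawn from the model. Neither summability nor monotonicity is assumed, and the result extends to convex classes defined by the magnitudes of the coefficients. For $r_j=Aj^{-s}$ we find the regret up to constants for every $s\ne1$: it is $T^{1/(2s)}$ for $s>1$, $T^{3/2-s}$ for $\frac12<s<1$, and $T$ for $s\le\frac12$. The hard sources use their short lags to become metastable, and the resulting slow signal reveals coefficients at long lags that independent inputs leave hidden.
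\end{abstract}

\noindent\textbf{Keywords:} universal coding, minimax redundancy, logistic autoregression, infinite memory, metastability

\section{Introduction}\label{sec:intro}
A sequence that is predicted from its own past supplies its own regressors. This is the usual situation in data compression and in models for spike trains and categorical time series \citep{pandit,fokianos}. The unknown coefficients then have two roles. They determine each conditional probability, and they determine the design from which they must be learned. We show that the second role is harmless below a critical strength of feedback, and that above it a well-specified source can be as hard to predict as an adversary.

Let $X_0,X_1,\ldots$ take values in $\{-1,1\}$. Under the parameter $\theta=(\theta_1,\theta_2,\ldots)$,
\begin{equation}
 \Pp_\theta(X_t=1\mid X_0,\ldots,X_{t-1})=\sigma\Bigl(\sum_{j=1}^t\theta_jX_{t-j}\Bigr),\qquad \sigma(z)=\frac1{1+e^{-z}}. \label{eq:model}
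\end{equation}
The learner knows an \emph{envelope} $r$ with $\abs{\theta_j}\le r_j$ and predicts $X_1,\ldots,X_T$ under log loss. We call $\norm r_1=\sum_jr_j$ the \emph{mass} of $r$ and allow it to be infinite. Let $\cR_T(r)$ be the minimax expected regret when the data follow \eqref{eq:model}, also called the minimax redundancy. Let $\cR_T^*(r)$ be the minimax regret against the best $\theta$ in hindsight when the data are arbitrary. With $n_j=T-j+1$, put
\[
 \Gamma_T(r)=\sum_{j=1}^T\log(1+n_jr_j^2),\qquad \Lambda_T(r)=\sum_{j=1}^T\log\bigl(1+\sqrt{n_j}\,r_j\bigr).
\]

\citet{aggarwal} analyzed the model without feedback, in which the regressors $X_{t-j}$ in \eqref{eq:model} are replaced by external independent signs. There the redundancy is at most $\frac12\Gamma_T(r)$, and it is of order $\Gamma_T(r)$ for envelopes of bounded mass. The sums $\Gamma_T$ and $\Lambda_T$ treat a strong lag, one with $n_jr_j^2\ge1$, in the same way up to a factor $2$. They differ on the weak lags: if $\sqrt{n_j}\,r_j=1/k$ with $k$ large, then $\Gamma_T$ charges about $1/k^2$ and $\Lambda_T$ charges about $1/k$.

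Our main result, Theorem~\ref{thm:main}, shows that with feedback each formula describes one phase:
\begin{align}
 \cR_T(r)&\asymp_B\Gamma_T(r) &&\text{if }\norm r_1\le B<2, \label{eq:sub}\\
 \frac{\Lambda_T(r)}{\operatorname{polylog}T}\le\cR_T(r)&\le\cR_T^*(r)\le\Lambda_T(r) &&\text{if }\frac\beta L\Bigl(1-\frac1L\Bigr)^{j-1}\le r_j\le T\text{ for all }j\le T. \label{eq:super}
\end{align}
In \eqref{eq:super}, $\beta$ is any number above $2$ and $L=C_\beta\log T$. The geometric kernel there has mass $\beta$ and contributes only $O_\beta(\log^3T)$ to either sum. The rest of the envelope is arbitrary. So a group of coefficients that is almost free to learn raises the price of all the others to the individual-sequence level.

The effect changes exponents. For $r_j=Aj^{-s}$ with $\frac12<s<1$, the redundancy without feedback is $O(T^{1/(2s)})$. With feedback it is of order $T^{3/2-s}$, with no logarithmic loss (Theorem~\ref{thm:poly}). At $s=\frac34$ the two rates are $T^{2/3}$ and $T^{3/4}$.

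\paragraph{The lower bound.}
A wide geometric kernel of mass above $2$ makes the source bistable. Its local average stays near one of two opposite values and switches between them at random times. By adjusting the kernel we can make the switching time comparable to a prescribed $k$, and we then call the kernel a \emph{carrier}. Under a carrier, $k$ adjacent regressors are strongly correlated, so $k$ adjacent coefficients of size $1/(k\sqrt T)$ act as a single coefficient of size $1/\sqrt T$. Each such block leaves a constant amount of information in the data, which is $1/k$ per lag. Different blocks remain distinguishable because the source forgets its state after about $k$ steps. The proof needs an information inequality that allows the design to depend on the parameter (Lemma~\ref{lem:info}), the construction of carriers at all scales (Lemma~\ref{lem:meta}), and a transport argument showing that the weak coefficients do not destroy the carrier (Proposition~\ref{prop:blocks}).

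\paragraph{The upper bound and the predictor.}
The upper bounds are the easier half. A Gaussian mixture with prior variances $r_j^2+2r_j/\sqrt{n_j}$ has regret at most $\Lambda_T(r)$ on every sequence. Below mass $2$ the covariance matrix of the source is bounded, and the weak lags can be discarded at the cost given by $\Gamma_T$.

\paragraph{Contributions.}
\begin{enumerate}
\item Theorem~\ref{thm:main} proves \eqref{eq:sub} and \eqref{eq:super}.
\item Theorem~\ref{thm:poly} gives the order of $\cR_T$ and $\cR_T^*$ for $r_j=Aj^{-s}$, for all $s>0$ other than $s=1$.
\item Theorem~\ref{thm:critical} shows that the critical mass is exactly $2$. The best constant in the upper bound of \eqref{eq:sub} is of order $(2-B)^{-2}$, and beyond $2$ the ratio $\cR_T/\Gamma_T$ can reach the order $\sqrt T/\log^3T$.
\item Theorem~\ref{thm:adaptive} and Corollary~\ref{cor:classes} give one predictor that is nearly minimax in both phases without knowing the class. They also cover $\ell_p$ balls and Sobolev ellipsoids.
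\end{enumerate}

\subsection{Related work}
The closest work is \citet{aggarwal}. From it we take the envelope formulation, the quantity $\Gamma_T$, the plan of bounding information by a log-determinant under a cosine prior, and the two-moment argument of Appendix~\ref{app:gamma}. Its information inequality conditions on a design that is independent of the parameter, which is not possible in \eqref{eq:model}. Table~\ref{tab:rates} compares the rates.

\begin{table}[t]
\centering
\caption{Minimax regret for $r_j=Aj^{-s}$. The first row follows from Theorem~1 of \citet{aggarwal}, applied to $r_1,\ldots,r_T$. The other rows are Theorem~\ref{thm:poly}.}\label{tab:rates}
\smallskip
\begin{tabular}{lcc}
\toprule
Data & $s>1$ & $\frac12<s<1$\\
\midrule
Well-specified, independent external inputs & $\Theta(T^{1/(2s)})$ & $O(T^{1/(2s)})$\\
Well-specified, with feedback & $\Theta(T^{1/(2s)})$ & $\Theta(T^{3/2-s})$\\
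Individual sequences & $\Theta(T^{1/(2s)})$ & $\Theta(T^{3/2-s})$\\
\bottomrule
\end{tabular}
\end{table}

Other classes with unbounded memory whose redundancy has been studied include renewal processes \citep{csiszar} and Markov sources under a continuity condition \citep{whs}; \citet{hjw} connect such bounds with next-symbol prediction. For Bernoulli autoregressions with many lags, \citet{pandit} bound the estimation error under a weak-dependence condition on the coefficients. Our condition $B<2$ is the one-sided Dobrushin condition \citep{fernandez}. \citet{hrs} bound the regret against autoregressive strategies on individual sequences.

With $p=1/(s-\frac12)$, the two rates in Table~\ref{tab:rates} are $T^{p/(p+2)}$ and $T^{1-1/p}$. The first is the usual redundancy of a memoryless class with metric entropy $\varepsilon^{-p}$ \citep{haussleropper,yangbarron}. The second is familiar as the individual-sequence rate for $p>2$ \citep{jpr}; see \citet{mourtada} for both criteria in the Gaussian sequence model. Here the second rate is forced by sources that belong to the model. The bistability behind it is analogous to the metastability of the Curie--Weiss dynamics \citep{cassandro}, and the near-critical scaling in Lemma~\ref{lem:meta} parallels the one in \citet{dlp}.

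\section{Model and Main Result}\label{sec:setup}
Logarithms are to base $e$. The letters $c$ and $C$ denote positive constants that may change from line to line and are absolute unless they carry subscripts. We write $\norm\cdot_F$ and $\norm\cdot_{\rm op}$ for the Frobenius and operator norms. Inequalities between sequences are meant entrywise.

\paragraph{The source.}
Write $(a*x)_t=\sum_ja_jx_{t-j}$, with $x_t=0$ for $t<0$. Let $P_\theta$ be the law of $X=(X_0,\ldots,X_T)$ under \eqref{eq:model}; only $\theta_1,\ldots,\theta_T$ matter. The conditional mean of $X_t$ is $\tanh((\theta*X)_t/2)$. Since $P_\theta$ is invariant under $X\mapsto-X$, every odd function of $X$ has mean zero. For $\beta\ge0$ and real $L\ge2$, the \emph{geometric kernel} of mass $\beta$ and width $L$ is
\[
 \gamma^{\beta,L}_j=\frac\beta L\Bigl(1-\frac1L\Bigr)^{j-1},\qquad j\ge1 .
\]

\paragraph{Regret.}
We identify a predictor with its joint law $Q$ on $\{-1,1\}^{T+1}$, with $X_0$ uniform. For a parameter set $\Theta$,
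\[
 \cR_T(\Theta)=\inf_Q\sup_{\theta\in\Theta}\KL(P_\theta\|Q),\qquad
 \cR^*_T(\Theta)=\inf_Q\sup_{\theta\in\Theta}\max_x\log\frac{P_\theta(x)}{Q(x)}
\]
\citep{davisson,shtarkov}. For $\Theta_r=\{\theta:\abs\theta\le r\}$ we write $\cR_T(r)$ and $\cR_T^*(r)$. Always $\cR_T\le\cR_T^*\le T\log2$. The following facts are standard; part (c) is the variational argument of \citet{kakadeng}. Appendix~\ref{app:standard} has the proofs.

\begin{Lem}[Standard bounds]\label{lem:standard}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\cR_T(\Theta)\ge I(\theta;X)$ for every prior on $\Theta$.
\item $\KL(P_\theta\|P_v)\le\frac18\E_\theta\sum_{t=1}^T((\theta-v)*X)_t^2$ for all $\theta$ and $v$.
\item Let $Q=\int P_v\,\Pi(dv)$ with $\Pi=\bigotimes_{j\le T}\Pi_j$, and let $\rho_j$ be any law with mean $\theta_j$. Then for every $x$,
\[
 \log\frac{P_\theta(x)}{Q(x)}\le\sum_{j\le T}\Bigl[\frac{n_j}8\Var(\rho_j)+\KL(\rho_j\|\Pi_j)\Bigr].
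\]
\end{enumerate}
\end{Lem}

\paragraph{The main theorem.}
Part (a) holds at any strength of feedback. Parts (b) and (c) say when each of its two bounds is attained.

\begin{Thm}[Minimax regret with feedback]\label{thm:main}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every envelope and every $T\ge1$, $\cR_T(r)\le\cR_T^*(r)\le\Lambda_T(r)$. If $\norm r_1\le B$, then $\cR_T(r)\ge c\,\Gamma_T(r)/\max\{1,B^2\}$.
\item If $\norm r_1\le B<2$, then $\cR_T(r)\le4(2-B)^{-2}\,\Gamma_T(r)$.
\item There is an absolute constant $C$, and for each $\beta>2$ a constant $C_\beta$, with the following property. If $T\ge2$, $L\ge C_\beta\log T$ and $\gamma_j^{\beta,L}\le r_j\le T$ for all $j\le T$, then
\[
 \cR_T(r)\ge L^{-C}\Lambda_T(r).
\]
\end{enumerate}
\end{Thm}

For example, part (c) applies with $\beta=\frac52$ to every envelope with $1/j\le r_j\le T$. The exponent $C$ given by our proof is large, and we have not tried to reduce it. For the envelopes of Section~\ref{sec:rates} the same construction loses only a constant factor.

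\section{Proof of the Main Theorem}\label{sec:proof}
Section~\ref{sec:upper} proves the upper bounds. Sections~\ref{sec:info}--\ref{sec:blocks} develop the three tools for the lower bounds, and Section~\ref{sec:lower} applies them.

\subsection{Upper bounds}\label{sec:upper}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(a)]
If $r_j=0$, let $\Pi_j=\rho_j$ be the point mass at zero. Otherwise put $a=\sqrt{n_j}\,r_j$, $w=r_j^2+2r_j/\sqrt{n_j}$ and $y=n_jw/4=a(a+2)/4$. Take $\Pi_j=N(0,w)$ and $\rho_j=N(\theta_j,w/(1+y))$. The $j$-th term in Lemma~\ref{lem:standard}(c) equals
\[
 \frac{\theta_j^2}{2w}+\frac12\log(1+y)\le\frac a{2(a+2)}+\log\Bigl(1+\frac a2\Bigr)\le\log(1+a).
\]
The last step uses $z/2\le\log(1+z)$ at $z=a/(a+2)\in[0,1]$.
\end{proof}

Part (b) rests on a variance bound under Dobrushin's condition. It is proved in Appendix~\ref{app:coupling} by the coupling method \citep{marton,cckr}.

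\begin{Lem}[Variance below the critical mass]\label{lem:variance}
Let $\norm\theta_1\le B<2$, and suppose that $\abs{F(x)-F(x')}\le\sum_tc_t\abs{x_t-x'_t}$ for all $x,x'$. Then $\Var_\theta F(X)\le(1-B/2)^{-2}\sum_tc_t^2$.
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For a set $S$ of lags, let $\theta^S$ agree with $\theta$ on $S$ and vanish elsewhere. Apply Lemma~\ref{lem:variance} to each term in Lemma~\ref{lem:standard}(b), with $v=\theta^S$. For every $Q$ this gives
\begin{equation}
 \KL(P_\theta\|Q)\le\frac1{2(2-B)^2}\sum_{j\notin S}n_j\theta_j^2+\max_x\log\frac{P_{\theta^S}(x)}{Q(x)}. \label{eq:truncate}
\end{equation}
Take $S=\{j\le T:n_jr_j^2\ge1\}$, and let $Q$ be the mixture above for the envelope $r^S$. The last term is at most $\sum_{j\in S}\log(1+n_jr_j^2)$, and $n_j\theta_j^2\le2\log(1+n_jr_j^2)$ for $j\notin S$.
\end{proof}

\subsection{An information inequality that allows feedback}\label{sec:info}
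Fix coefficient sequences $\theta^\circ,\zeta_1,\ldots,\zeta_N$ with $\norm{\theta^\circ}_1\le3$. Draw $u$ from the density
\[
 f(u)=\prod_{i=1}^N\cos^2(\pi u_i/2)\quad\text{on }[-1,1]^N,
\]
and draw $X$ from $P_u$, the law with parameter $\theta^\circ+\sum_iu_i\zeta_i$. Let $Z=Z(x)$ be the $T\times N$ matrix with entries $(\zeta_i*x)_t$. Let $d(u,x)$ be the Euclidean distance from $Z(x)u$ to the cube $[-1,1]^T$. The next lemma is proved in Appendix~\ref{app:integral}.

\begin{Lem}[A Gaussian integral]\label{lem:integral}
For every positive semidefinite $N\times N$ matrix $G$ and every $u$,
\[
 \int e^{-(v-u)^\top G(v-u)/2}f(v)\,dv\le\det(I+G/\pi^2)^{-1/2}.
\]
\end{Lem}

The following inequality adapts the Hellinger bound of \citet{haussleropper} to distances measured along the observed path; compare also the exponential inequalities of \citet{zhang}. The penalty $d^2$ takes the place of a bound on the logits, which is unavailable for non-summable envelopes.

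\begin{Lem}[Information with feedback]\label{lem:info}
There is an absolute constant $\lambda\in(0,1)$ such that
\[
 I(u;X)\ge\frac14\,\E\log\det\bigl(I+\lambda Z(X)^\top Z(X)\bigr)-\E\,d(u,X)^2 .
\]
\end{Lem}

\begin{proof}
Let $p_{u,t}$ be the conditional law of $X_t$ under $P_u$ given the past of $x$, and set
\[
 H(u,v,x)=-\sum_{t=1}^T\log\sum_{y=\pm1}\sqrt{p_{u,t}(y)p_{v,t}(y)} .
\]
The random variable $(P_v(X)/P_u(X))^{1/2}e^{H(u,v,X)}$ is a product of factors with conditional mean one under $P_u$. It therefore has mean one.

Each term of $H$ is at least $\frac12(p_{u,t}(1)-p_{v,t}(1))^2$. Let $[\,\cdot\,]$ denote entrywise clipping to $[-1,1]$. Since $\sigma$ is increasing and $\abs{(\theta^\circ*x)_t}\le3$, we have $H\ge\kappa\norm{[Zu]-[Zv]}_2^2$ with $\kappa=\sigma'(4)^2/2$. By the triangle inequality,
\begin{equation}
 H(u,v,x)+\kappa\,d(v,x)^2\ge\frac\kappa3\norm{Z(u-v)}_2^2-\kappa\,d(u,x)^2. \label{eq:clip}
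\end{equation}

For each $x$, apply the Donsker--Varadhan inequality $\KL(\nu\|\nu')\ge\int h\,d\nu-\log\int e^hd\nu'$ to the posterior $\nu$, the prior $\nu'$, and $h(v)=\frac14\log P_v(x)-\frac\kappa2d(v,x)^2$. Averaging over $x$ gives
\[
 I(u;X)\ge-\frac\kappa2\E\,d(u,X)^2-\E\log\int\Bigl(\frac{P_v(X)}{P_u(X)}\Bigr)^{1/4}e^{-\kappa d(v,X)^2/2}f(v)\,dv .
\]
By Cauchy--Schwarz, the integral is at most $\sqrt{Y_1Y_2}$, where
\[
 Y_1=\int\Bigl(\frac{P_v(X)}{P_u(X)}\Bigr)^{1/2}e^{H(u,v,X)}f(v)\,dv,\qquad
 Y_2=\int e^{-H(u,v,X)-\kappa d(v,X)^2}f(v)\,dv .
\]
We have $\E\log Y_1\le\log\E Y_1=0$. By \eqref{eq:clip} and Lemma~\ref{lem:integral}, $Y_2\le e^{\kappa d(u,X)^2}\det(I+\lambda Z^\top Z)^{-1/2}$ with $\lambda=2\kappa/(3\pi^2)$. The claim follows because $\kappa\le1$.
\end{proof}

\subsection{Metastable carriers}\label{sec:carriers}
Let $0\le\beta\le\frac52$ and $g(m)=\tanh(\beta m/2)$. Under $\gamma^{\beta,L}$, the moving average $M_t=(\gamma^{1,L}*X)_t$ is a Markov chain on $[-1,1]$:
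\begin{equation}
 \E[X_t\mid\text{past}]=g(M_t),\qquad M_{t+1}=M_t+\frac{X_t-M_t}L . \label{eq:chain}
\end{equation}
Write $\E^m$ for this chain started at $M_0=m$ and run for all time. The source corresponds to $m=0$. If chains with different starting points are driven by the same uniform random variables, their states and their symbols stay ordered. By this monotone coupling and symmetry, $\abs{\E^mX_t}\le\E^1X_t$. Define the \emph{memory time}
\[
 \chi=\sum_{t=0}^T\E^1X_t ,
\]
which is a continuous function of $(\beta,L)$. For an integer $k\ge1$ and a real $K\ge1$, we call $\gamma^{\beta,L}$ a \emph{$(k,K)$-carrier} if
\begin{equation}
 \chi\le Kk\qquad\text{and}\qquad\E^0\Bigl(\frac1k\sum_{t=s}^{s+k-1}X_t\Bigr)^2\ge\frac1K\quad\text{for all }s\ge0. \label{eq:carrier}
\end{equation}
Thus a carrier remembers for $k$ steps, but not for much longer. The zero kernel is a $(1,1)$-carrier. The first condition gives concentration, as Appendix~\ref{app:coupling} shows.

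\begin{Lem}[Concentration under a carrier]\label{lem:conc}
Under a $(k,K)$-carrier, $\E(\sum_{t\le T}a_tX_t)^2\le3Kk\norm a_2^2$. If $n\le T$ and $F$ is a function of $X_0,\ldots,X_{n-1}$ that is $1$-Lipschitz for $\norm\cdot_1$, then $\log\E e^{y(F-\E F)}\le8Kkn\,y^2$ for all real $y$. In particular $\Var F\le16Kkn$.
\end{Lem}

The next lemma supplies carriers. Its proof is in Appendix~\ref{app:meta}.

\begin{Lem}[Metastability]\label{lem:meta}
There is an absolute constant $\mu_0\in(0,\frac12)$ such that the following holds. Let $0<\mu\le\mu_0$, $\beta=2+2\mu^2$, $L\ge2$ and $\mu^4L\ge100\log L$. Then
\begin{equation}
 \mu\min\{T,e^{\mu^4L/20}\}\le\chi\le24L^2e^{96\mu^4L}. \label{eq:chi}
\end{equation}
If moreover $k=\mu\chi/16$ is an integer and $k<\mu^2T/16$, then $\gamma^{\beta,L}$ is a $(k,16/\mu^2)$-carrier.
\end{Lem}

The two sides of \eqref{eq:chi} are far apart. This costs nothing, because we reach a prescribed $k$ by the intermediate value theorem and never need to compute $\chi$.

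\subsection{The information in blocks of weak lags}\label{sec:blocks}
We now add $N$ blocks of coefficients to a carrier. Each block has mass of order $1/\sqrt n$, where $n$ is roughly the number of rounds in which the block is used.

\begin{Prop}[Information per block]\label{prop:blocks}
Let $\theta^\circ$ be a $(k,K)$-carrier, and let $n$ be an integer with $4k\le n\le T$. Let $j_1<\cdots<j_N$ be lags with $j_{i+1}-j_i\ge k$ and $n/2\le n_{j_i}\le n$. Let $\phi_1,\ldots,\phi_N$ be probability vectors on the lags. Assume that
\begin{enumerate}[label=(\roman*)]
\item either every $\phi_i$ is uniform on $\{j_i,\ldots,j_i+k-1\}$, or every $\phi_i$ is supported in $[j_i,j_i+k/(4K)]$;
\item either $n\le T/2$, or $Nk\log^3(2T)\le n$.
\end{enumerate}
If $0<\delta\le cK^{-3/2}$, then the parameter $\theta^\circ+\delta n^{-1/2}\sum_iu_i\phi_i$ with $u\sim f$ satisfies
\[
 I(u;X)\ge c\,\delta^2N/K .
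\]
\end{Prop}

\begin{proof}
In Lemma~\ref{lem:info} we have $Z=\delta W$, where $W_{ti}=n^{-1/2}(\phi_i*X)_t$. Since $n_{j_1}\le n$, the matrix $W$ has at most $n$ nonzero rows and depends only on $X_0,\ldots,X_{n-1}$. Also $Nk\le n/2+k\le n$. Let $s_i(W)$ be the singular values of $W$, and put
\[
 \Psi(W)=\sum_i\min\{s_i(W)^2,\delta^{-2}\}.
\]
Lemma~\ref{lem:info} and the bound $\log(1+z)\ge z/2$ on $[0,1]$ give
\begin{equation}
 I(u;X)\ge\frac{\lambda\delta^2}8\,\E\Psi(W(X))-\E\,d(u,X)^2 . \label{eq:reduce}
\end{equation}

\emph{Step 1: the design generated by the carrier alone.}
Let $X^\circ\sim P_{\theta^\circ}$ be independent of $u$. In the first case of (i), let $\psi_i=\phi_i$. In the second, let $\psi_i$ be the convolution of $\phi_i$ with the uniform law on $\{0,\ldots,k-1\}$. In both cases $\psi_i$ is a probability vector supported in $[j_i,j_i+2k)$, with $\norm{\psi_i}_2^2\le1/k$, and its $\ell_1$ distance from the uniform law on $\{j_i,\ldots,j_i+k-1\}$ is at most $1/(2K)$. Let $\overline W_{ti}=n^{-1/2}(\psi_i*X^\circ)_t$ and $G=\overline W^\top\overline W$. Taking moving averages of the rows is a contraction, so $\Psi(W(X^\circ))\ge\Psi(\overline W)$.

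By \eqref{eq:carrier}, $\E(\psi_i*X^\circ)_t^2\ge(K^{-1/2}-\frac1{2K})^2\ge\frac1{4K}$ whenever $t\ge j_i+k-1$. There are at least $n/4$ such $t\le T$, so
\[
 \E\tr G\ge\frac N{16K}.
\]
Each lag lies in the supports of at most two of the $\psi_i$, so $\norm{\sum_iv_i\psi_i}_2^2\le2\norm v_2^2/k$ for every $v$. Lemma~\ref{lem:conc}, applied to each row, gives $\norm{\E G}_{\rm op}\le6K$. Each entry of $G$ is $(2/n)$-Lipschitz for $\norm\cdot_1$, so its variance is at most $64Kk/n$. Hence
\[
 \E\norm G_F^2\le36K^2N+64KN^2k/n\le100K^2N .
\]
Since $\min\{z,\delta^{-2}\}\ge z-\delta^2z^2$ for $z\ge0$, the bound on $\delta$ yields
\begin{equation}
 \E\Psi(W(X^\circ))\ge\frac N{16K}-100\,\delta^2K^2N\ge\frac N{32K}. \label{eq:psi0}
\end{equation}
Each row $z$ of $Z(X^\circ)$ has $\norm z_2^2\le\delta^2N/n$. Moreover $(\abs y-1)_+^2\le y^4$, and the average of $(z^\top u)^4$ over $u$ is at most $3\norm z_2^4$. Therefore
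\begin{equation}
 \E\,d(u,X^\circ)^2\le3\delta^4N^2/n\le3\delta^4N. \label{eq:d0}
\end{equation}

\emph{Step 2: the effect of the blocks on the design.}
We couple the first $n$ symbols of $X$ and $X^\circ$ so that $\Delta=W(X)-W(X^\circ)$ satisfies
\begin{equation}
 \E\norm\Delta_F^2+\E\norm{\Delta u}_2^2\le C\delta\sqrt K\,N. \label{eq:transfer}
\end{equation}
If $n\le T/2$, then $j_1>n$. The blocks then have no effect on the first $n$ symbols, and we may take $\Delta=0$.

Otherwise let $a(u)=\max_\omega\abs{\sum_iu_i\sum_j\phi_i(j)e^{\mathrm ij\omega}}$. This number bounds the $\ell_2$ operator norm of convolution with $\sum_iu_i\phi_i$. We estimate it by the argument of Salem and Zygmund. The trigonometric polynomial has degree at most $T$, so by Bernstein's inequality $a(u)$ is at most twice its largest modulus over $\lceil2\pi T\rceil$ equally spaced points. Hoeffding's inequality at these points gives $\Pp(a(u)>y)\le CTe^{-cy^2/N}$, and hence
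\[
 \E\,a(u)^q\le C\,(N\log(2T))^{q/2},\qquad q=1,3.
\]
Fix $u$. Lemma~\ref{lem:standard}(b) gives $\KL(P_u\|P_{\theta^\circ})\le\delta^2a(u)^2/8$. We turn this into a coupling as in \citet{marton} and \citet{bobkov}. For $F$ as in Lemma~\ref{lem:conc}, the Donsker--Varadhan inequality gives
\[
 \E_uF-\E_{\theta^\circ}F\le\inf_{y>0}\Bigl\{\frac{\delta^2a(u)^2}{8y}+8Kkn\,y\Bigr\}=2\delta a(u)\sqrt{Kkn}.
\]
By Kantorovich duality there is a coupling under which $h=\sum_{t<n}\abs{X_t-X_t^\circ}$ has mean at most $2\delta a(u)\sqrt{Kkn}$. The law of $X^\circ$ is the same for every $u$, so $X^\circ$ remains independent of $u$. Because $\sum_{t<n}(X_t-X_t^\circ)^2=2h$,
\[
 \norm\Delta_F^2\le2Nh/n,\qquad\norm{\Delta u}_2^2\le2a(u)^2h/n .
\]
The left side of \eqref{eq:transfer} is thus at most $C\delta N(KNk\log^3(2T)/n)^{1/2}$, and (ii) gives \eqref{eq:transfer}.

\emph{Step 3: conclusion.}
By Mirsky's inequality, the vector of singular values is $1$-Lipschitz in the Frobenius norm. The same then holds for $\sqrt\Psi$, so $\Psi(W(X))\ge\frac12\Psi(W(X^\circ))-\norm\Delta_F^2$. Also $d(u,X)^2\le2d(u,X^\circ)^2+2\delta^2\norm{\Delta u}_2^2$. Inserting \eqref{eq:psi0}--\eqref{eq:transfer} in \eqref{eq:reduce},
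\[
 I(u;X)\ge\delta^2N\Bigl(\frac\lambda{512K}-C\delta\sqrt K-6\delta^2\Bigr).
\]
This is at least $c\,\delta^2N/K$ when $\delta K^{3/2}$ is below a small absolute constant.
\end{proof}

\subsection{Proof of the lower bounds}\label{sec:lower}
The lower bound in Theorem~\ref{thm:main}(a) needs no carrier. Appendix~\ref{app:gamma} derives it from Lemmas~\ref{lem:variance} and~\ref{lem:info}. For part (c) we cut an arbitrary envelope into blocks and choose a carrier that matches the most common block length.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Fix $\mu_1\in(0,\mu_0]$ with $2+2\mu_1^2\le(2+\beta)/2$, and put $\mu_-=(100\log L/L)^{1/4}$. We take $C_\beta$ so large that $\mu_-\le\mu_1$, $\mu_1^4L\ge20\log T$, and $L$ exceeds every constant depending on $\beta$ that occurs below. In particular $1+\log_2T\le L$ and $\log(2T)\le L$. Let
\[
 D=\sum_{j\le T}\min\{1,\sqrt{n_j}\,r_j\}.
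\]
Since $r_j\le T$, we have $\Lambda_T(r)\le2D\log T\le LD$, so it suffices to prove $\cR_T(r)\ge L^{-C}D$. Part (a), applied to the smaller envelope $(2/L,0,0,\ldots)$, gives $\cR_T(r)\ge cL^{-2}$. We may therefore assume $D\ge L^9$.

\emph{Choice of blocks.}
Split the lags into the classes $\{j:n/2<n_j\le n\}$ for $n=T,\lfloor T/2\rfloor,\lfloor T/4\rfloor,\ldots,1$. One class contributes at least $D/L$ to $D$; fix its $n$. Give lag $j$ the weight $\min\{1,\sqrt n\,r_j\}$, and cut the class from left to right into intervals of weight in $[1,2)$, leaving a remainder of weight below $1$. There are at least $D/(4L)$ intervals. Sorting them by length, we find an integer $\ell$ and $N_0\ge D/L^3\ge L^6$ disjoint intervals $J$ such that
\[
 \ell\le\abs J<2\ell,\qquad\sum_{j\in J}r_j\ge n^{-1/2},\qquad N_0\ell\le n .
\]
By \eqref{eq:chi}, there is an absolute constant $C_1$ with $\chi\le L^{C_1}$ for the kernel $\gamma^{2+2\mu_-^2,L}$.

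\emph{Short blocks: $\ell\le L^{C_1}$.}
Each interval contains a lag with $r_j\ge1/(2\ell\sqrt n)$. Keep $N=\lfloor N_0/L^3\rfloor$ of these lags and let $\phi_i$ be the point masses at them. Apply Proposition~\ref{prop:blocks} with the zero kernel, $k=K=1$ and $\delta=L^{-C_1-1}$. Condition (ii) holds because $NL^3\le N_0\le n$, and the prior lies in $\Theta_r$ because $\delta\le1/(2\ell)$. So $\cR_T(r)\ge c\delta^2N\ge L^{-C}D$.

\emph{Long blocks: $\ell>L^{C_1}$.}
Let $k=\lceil8L\ell\rceil$. Since $\mu_-^2\ge L^{-1/2}$ and $N_0\ge L^6$,
\[
 k\le9L\ell\le9Ln/N_0<\mu_-^2n/16 .
\]
Consider the kernels $\gamma^{2+2\mu^2,L}$ for $\mu\in[\mu_-,\mu_1]$. The continuous function $\mu\chi/16$ is smaller than $k$ at $\mu_-$. By \eqref{eq:chi} it is at least $\mu_1^2T/16>k$ at $\mu_1$. It therefore equals $k$ at some $\mu$. By Lemma~\ref{lem:meta} and $16/\mu^2\le L$, the corresponding kernel $\theta^\circ$ is a $(k,L)$-carrier. On the lags $j\le T$ it satisfies $\theta^\circ\le\frac{2+\beta}{2\beta}r$.

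Keep every $\lceil L^5\rceil$-th interval, which leaves $N=\lfloor N_0/\lceil L^5\rceil\rfloor$ of them. Let $j_i$ be their left endpoints, and let $\phi_i$ be proportional to $r$ on the $i$-th interval. Then $j_{i+1}-j_i\ge L^5\ell\ge k$. Condition (i) holds because $2\ell\le k/(4L)$, and (ii) holds because $NkL^3\le9N_0\ell/L\le n$. With $\delta=L^{-2}$ we have $\delta n^{-1/2}\sum_i\phi_i\le\delta r\le\frac{\beta-2}{2\beta}r$, so the prior lies in $\Theta_r$. Proposition~\ref{prop:blocks} gives $\cR_T(r)\ge cL^{-5}N\ge L^{-C}D$.
\end{proof}

\section{Rates and the Critical Mass}\label{sec:rates}
If we keep $\mu$ fixed and tune the width $L$, the carrier constant $K$ stays bounded. Two consequences of Section~\ref{sec:proof} then give bounds without logarithmic losses.

\begin{Lem}[Carriers with a fixed constant]\label{lem:fixed}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Fix $\mu\in(0,\mu_0]$ and $L_1\ge2$. There is $k_0=k_0(\mu,L_1)$ such that, for every integer $k\in[k_0,\mu^2T/16)$, the kernel $\gamma^{2+2\mu^2,L}$ is a $(k,16/\mu^2)$-carrier for some $L\in[L_1,C_\mu\log k]$.
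\item Let $\theta^\circ$ be a $(k,K)$-carrier with $k\le T/10$, and let $a>0$. If $r_j\ge\theta_j^\circ+\frac a{k\sqrt T}\ind\{j>T/2\}$ for all $j\le T$, then $\cR_T(r)\ge c_{a,K}\,T/k$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Enlarge $L_1$ so that $\mu^4L\ge100\log L$ for all $L\ge L_1$. By \eqref{eq:chi}, the function $\mu\chi/16$ is below a constant $k_0$ at $L=L_1$, and it is at least $\mu^2T/16$ for large $L$. Choose $L$ where it equals $k$, and apply Lemma~\ref{lem:meta}. The left side of \eqref{eq:chi} gives $L\le C_\mu\log k$.

(b) Apply Proposition~\ref{prop:blocks} with $n=\lfloor T/2\rfloor$, $N=\lfloor n/(2k)\rfloor$, $j_i=T+1-n+(i-1)k$, uniform $\phi_i$, and $\delta=\min\{a/2,cK^{-3/2}\}$.
\end{proof}

\subsection{Polynomial envelopes}
\begin{Thm}[Polynomial envelopes]\label{thm:poly}
Let $r_j=Aj^{-s}$ with fixed $A,s>0$. As $T\to\infty$, with constants depending on $A$ and $s$,
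\[
 \cR_T(r)\asymp\cR_T^*(r)\asymp
 \begin{cases}
 T^{1/(2s)},&s>1,\\
 T^{3/2-s},&\frac12<s<1,\\
 T,&s\le\frac12 .
 \end{cases}
\]
For $s=1$, both quantities lie between $c_A\sqrt T$ and $C_A\sqrt T\log T$.
\end{Thm}

\begin{proof}
For $s>1$ we have $\Lambda_T(r)\le(A\sqrt T)^{1/s}\int_0^\infty\log(1+x^{-s})\,dx$, and the integral is finite. For $s\le1$ we use $\Lambda_T(r)\le\sqrt T\sum_{j\le T}r_j$ and $\cR_T^*\le T\log2$. This gives all the upper bounds.

Let $s\ge1$ and $m=\lfloor T^{1/(2s)}\rfloor$. The envelope $Am^{-s}\ind\{j\le m\}$ lies below $r$, has mass at most $A$, and has $\Gamma_T\ge m\log(1+A^2/2)$ for large $T$. Theorem~\ref{thm:main}(a) gives the lower bound.

Let $\frac12<s<1$. Since $x^se^{-x}\le1$, every kernel with $\beta\le3$ satisfies $\gamma_j^{\beta,L}\le9L^{-1}e^{-j/L}\le9L^{s-1}j^{-s}$. Choose $L_1$ with $9L_1^{s-1}\le A/2$, and let $k=\lceil T^{s-1/2}\rceil$. For large $T$, Lemma~\ref{lem:fixed}(a) with $\mu=\mu_0$ provides a $(k,16/\mu_0^2)$-carrier below $r/2$. For $j\le T$ we have $r_j/2\ge A/(2k\sqrt T)$. Lemma~\ref{lem:fixed}(b) therefore gives $\cR_T(r)\ge c_AT/k$, which is of order $T^{3/2-s}$.

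For $s\le\frac12$, apply Lemma~\ref{lem:fixed}(b) with the zero kernel, $k=1$ and $a=A$.
\end{proof}

The exponent $\frac32-s$ exceeds $\frac1{2s}$ by $(2s-1)(1-s)/(2s)$, so feedback increases the rate throughout $\frac12<s<1$.

\subsection{The critical mass}
Let $\varrho(B)$ be the supremum of $\cR_T(r)/\Gamma_T(r)$ over all $T$ and all envelopes with $\norm r_1\le B$ and $\Gamma_T(r)>0$. Without feedback the corresponding supremum is $\frac12$ for every $B>0$ \citep{aggarwal}.

\begin{Thm}[The critical mass is $2$]\label{thm:critical}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $1\le B<2$ we have $c\,(2-B)^{-2}\le\varrho(B)\le4(2-B)^{-2}$. Hence $\varrho(B)$ is finite if and only if $B<2$.
\item For every $B>2$ and all large $T$, there is a nonincreasing envelope of mass $B$ with
\[
 \Gamma_T(r)\le C_B\log^3T\qquad\text{and}\qquad\cR_T(r)\ge c_B\sqrt T .
\]
\end{enumerate}
\end{Thm}

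The order $\sqrt T$ in (b) is the largest possible, since $\Lambda_T(r)\le\norm r_1\sqrt T$.

\begin{proof}
We use two elementary bounds. First, $\Gamma_T(r+r')\le2\Gamma_T(r)+2\Gamma_T(r')$. Second, $\Gamma_T(\gamma^{\beta,L})\le CL\log^2T$ for $\beta\le3$ and $T\ge2$, because the lags beyond $1+L\log T$ contribute $O(1)$ in total.

(b) Fix $\mu\in(0,\mu_0]$ with $\beta=2+2\mu^2<B$, and let $k=\lceil\sqrt T\rceil$. Lemma~\ref{lem:fixed}(a) gives a carrier $\gamma^{\beta,L}$ with $L\le C_\mu\log T$. Put $r_j=\gamma_j^{\beta,L}+\frac{B-\beta}T\ind\{j\le T\}$. The flat part has $\Gamma_T\le B^2$, so $\Gamma_T(r)\le C_B\log^3T$. Lemma~\ref{lem:fixed}(b) with $a=B-\beta$ gives the lower bound.

(a) The upper bound is Theorem~\ref{thm:main}(b). For the lower bound let $\eta=2-B$, $\beta=2(1-\eta)$ and $k=\lceil L^{3/2}\rceil$. We claim that $\gamma^{\beta,L}$ is a $(k,C\eta^2k)$-carrier when $L$ is large in terms of $\eta$.

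Since $g'\le1-\eta$, the mean gap between two coupled copies of \eqref{eq:chain} shrinks by the factor $1-\eta/L$ at each step. Hence $\chi\le L/\eta\le k$. Put $\xi_t=X_t-g(M_t)$. Summing \eqref{eq:chain} over $s\le t<s+k$ gives
\[
 \eta\sum_tX_t=\sum_t\xi_t-(1-\eta)L(M_{s+k}-M_s)+\sum_t\bigl(g(M_t)-(1-\eta)M_t\bigr).
\]
Lemma~\ref{lem:variance} gives $\E M_t^2\le1/(\eta^2L)$, and $\abs{g(m)-(1-\eta)m}\le m^2$. So the last two terms have $L^1$ norm $O_\eta(\sqrt L)=o(\sqrt k)$. The martingale sum $\sum_t\xi_t$ has second moment at least $k/4$ and fourth moment at most $Ck^2$, so its $L^1$ norm is at least $c\sqrt k$ by H\"older's inequality. Thus $\E\abs{\sum_tX_t}\ge c\sqrt k/\eta$, which proves the claim.

Fix such an $L$, and fix $\delta\le\eta$ small enough for Proposition~\ref{prop:blocks}. For large $T$, apply the proposition with $n=T$, $N=\lfloor\sqrt T\rfloor$, $j_i=(i-1)k+1$ and uniform $\phi_i$. The prior lies in $\Theta_r$ for $r_j=\gamma_j^{\beta,L}+\frac\delta{k\sqrt T}\ind\{j\le Nk\}$, whose mass is at most $\beta+\delta\le B$. We obtain
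\[
 \cR_T(r)\ge\frac{c\,\delta^2N}{\eta^2k},\qquad\Gamma_T(r)\le CL\log^2T+\frac{2\delta^2N}k .
\]
Letting $T\to\infty$ gives $\varrho(B)\ge c/\eta^2$. The last assertion of (a) follows because $\varrho$ is nondecreasing.
\end{proof}

\section{A Predictor That Does Not Know the Class}\label{sec:adaptive}
The two upper bounds of Theorem~\ref{thm:main} use different priors, and both depend on $r$. At the price of a factor $\log T$, one prior serves all classes and both phases. For $T\ge2$, let $\Pi_j$ put mass $1-\frac1{2T}$ at zero and spread the rest evenly over the nonzero multiples of $n_j^{-1/2}$ in $[-T-1,T+1]$. Let $Q^{\rm ad}$ be the mixture with prior $\bigotimes_j\Pi_j$.

\begin{Thm}[Adaptive regret bounds]\label{thm:adaptive}
For every $\theta\in[-T,T]^T$ and every $x$,
\[
 \log\frac{P_\theta(x)}{Q^{\rm ad}(x)}\le1+C\,\Lambda_T(\abs\theta)\log T .
\]
If $\norm\theta_1\le B<2$, then $\KL(P_\theta\|Q^{\rm ad})\le1+C\bigl(\log T+(2-B)^{-2}\bigr)\Gamma_T(\abs\theta)$.
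\end{Thm}

\begin{proof}
Let $b_j=\min\{1,\sqrt{n_j}\abs{\theta_j}\}$, and let $\rho_j$ be the law with mean $\theta_j$ on the two grid points adjacent to $\theta_j$. Then $n_j\Var(\rho_j)\le b_j$, and $\rho_j$ gives mass at most $b_j$ to nonzero points. Hence
\[
 \KL(\rho_j\|\Pi_j)\le\sum_v\rho_j(v)\log\frac1{\Pi_j(v)}\le\frac1T+Cb_j\log T .
\]
Since $\sum_jb_j\le\Lambda_T(\abs\theta)/\log2$, the first claim follows from Lemma~\ref{lem:standard}(c). For the second, use \eqref{eq:truncate} with $S=\{j:n_j\theta_j^2\ge1\}$ and apply the first claim to $\theta^S$.
\end{proof}

Call a nonempty set $\Theta\subseteq[-T,T]^T$ \emph{solid} if $\theta\in\Theta$ and $\abs v\le\abs\theta$ imply $v\in\Theta$. Let $\Gamma_T(\Theta)$ and $\Lambda_T(\Theta)$ be the suprema of $\Gamma_T(\abs\theta)$ and $\Lambda_T(\abs\theta)$ over $\Theta$.

\begin{Cor}[General classes]\label{cor:classes}
Let $\Theta$ be solid. If $\norm\theta_1\le B<2$ throughout $\Theta$, then
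\[
 c\,\Gamma_T(\Theta)\le\cR_T(\Theta)\le1+C_B\,\Gamma_T(\Theta)\log T .
\]
If $\Theta$ is convex and contains $(\gamma_j^{\beta,L})_{j\le T}$, where $\beta>2$ and $L\ge C_\beta\log T$, then
\[
 L^{-C}\Lambda_T(\Theta)\le\cR_T(\Theta)\le\cR_T^*(\Theta)\le1+C\,\Lambda_T(\Theta)\log T .
\]
\end{Cor}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:adaptive}. Let $\theta\in\Theta$. The first lower bound is Theorem~\ref{thm:main}(a) for the envelope $\abs\theta$. For the second, let $\varepsilon=(\beta-2)/(2\beta)$ and $r=(1-\varepsilon)\gamma^{\beta,L}+\varepsilon\abs\theta$. Then $\Theta_r\subseteq\Theta$, the envelope $r$ dominates $\gamma^{(2+\beta)/2,L}$, and $\Lambda_T(r)\ge\varepsilon\Lambda_T(\abs\theta)$. Apply Theorem~\ref{thm:main}(c).
\end{proof}

The kernel $\gamma^{3,L}$ has $\ell_p$ norm of order $L^{1/p-1}$, so for $p>1$ it lies in the unit $\ell_p$ ball once $L$ is large. For $1<p\le2$, this ball has $\Lambda_T(\Theta)\asymp T^{3/2-1/p}$: the upper bound is H\"older's inequality, and a constant sequence gives the lower bound. In the same way, the ellipsoid $\sum_jj^{2\alpha}\theta_j^2\le1$ with $0<\alpha<\frac12$ contains the kernel and has $\Lambda_T(\Theta)\asymp T^{1-\alpha}$. These are the redundancies of the two classes, up to polylogarithmic factors.

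\section{Conclusion}
For a logistic source driven by its own past, the redundancy formula of the model with independent inputs holds uniformly exactly below mass $2$. A geometric kernel of larger mass and logarithmic width lets the source generate a nearly worst-case design. The redundancy then rises to the individual-sequence regret, and for polynomial envelopes the exponent changes form at $s=1$.

Three questions are left open. At $s=1$ our bounds differ by a factor $\log T$. We do not know the best exponent in Theorem~\ref{thm:main}(c). For a general envelope of mass at least $2$ that dominates no wide geometric kernel of mass above $2$, we have only the two bounds of Theorem~\ref{thm:main}(a).

\appendix
\section{Proofs of Lemmas~\ref{lem:standard}--\ref{lem:integral} and~\ref{lem:conc}}

\subsection{Proof of Lemma~\ref{lem:standard} (standard bounds)}\label{app:standard}
For (a), the prior average of $\KL(P_\theta\|Q)$ equals $I(\theta;X)$ plus the relative entropy from the marginal law of $X$ to $Q$.

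For (b), the relative entropy between two signs with logits $z$ and $z'$ is a Bregman divergence of $\log(1+e^z)$. This function has second derivative at most $\frac14$, so the divergence is at most $(z-z')^2/8$. Sum over $t$ by the chain rule.

For (c), we may assume that the right side is finite. Let $\rho=\bigotimes_j\rho_j$. The Donsker--Varadhan inequality gives $\log Q(x)\ge\int\log P_v(x)\,\rho(dv)-\KL(\rho\|\Pi)$. Since $(\log\sigma)''\ge-\frac14$,
\[
 \log P_v(x)\ge\log P_\theta(x)+\nabla_\theta\log P_\theta(x)^\top(v-\theta)-\frac18\sum_t((v-\theta)*x)_t^2 .
\]
Under $\rho$ the coordinates of $v-\theta$ are independent and centered. The linear term therefore has mean zero, and the last sum has mean $\sum_jn_j\Var(\rho_j)$. \qed

\subsection{Proofs of Lemmas~\ref{lem:variance} and~\ref{lem:conc} (variance and concentration)}\label{app:coupling}
\begin{proof}[Proof of Lemma~\ref{lem:variance}]
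Fix the symbols before time $s$, set $X_s=1$ and $X_s'=-1$, and continue both sequences using the same uniform random variables. For $t>s$,
\[
 \E\abs{X_t-X_t'}=\E\bigl|\tanh\tfrac12(\theta*X)_t-\tanh\tfrac12(\theta*X')_t\bigr|\le\frac12\sum_j\abs{\theta_j}\,\E\abs{X_{t-j}-X'_{t-j}}.
\]
Thus $\E\abs{X_{s+i}-X'_{s+i}}\le2e_i$, where $e_0=1$ and $e_i=\frac12\sum_{j=1}^i\abs{\theta_j}e_{i-j}$. This recursion gives $\sum_ie_i\le(1-B/2)^{-1}$. The two possible values of the $s$-th increment of the Doob martingale of $F$ differ by at most $2\sum_ie_ic_{s+i}$. So $\Var F\le\sum_s(\sum_ie_ic_{s+i})^2$, and Young's convolution inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
For $s<t$, the Markov property gives $\abs{\E X_sX_t}\le\E^1X_{t-s-1}$. Each row of the covariance matrix therefore has absolute sum at most $1+2\chi\le3Kk$, which proves the first claim.

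Let $l=\lceil Kk\rceil\le2Kk$. If $n\le l$, then $F$ has range at most $2n$, and Hoeffding's lemma gives the second claim. Otherwise reveal the symbols in at most $2n/l$ consecutive groups of length at most $l$. Two values of one group differ by at most $2l$ in $\ell_1$. Under the monotone coupling, their continuations differ in expected $\ell_1$ distance by at most $\sum_{t\le T}(\E^1X_t-\E^{-1}X_t)=2\chi\le2l$. Each increment of the Doob martingale thus has conditional range at most $4l$. Hoeffding's lemma bounds the logarithmic moment generating function by $\frac{2n}l\cdot\frac{(4l)^2y^2}8\le8Kkn\,y^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:integral} (a Gaussian integral)}\label{app:integral}
Marginals of log-concave functions are log-concave \citep{prekopa}. The integral is therefore an even log-concave function of $u$, and it is largest at $u=0$.

For $s\in[0,1]$ let $\Phi(s)=\int e^{-sv^\top Gv/2}f(v)\,dv$, and let $f_s$ be the normalized integrand. Let $\Sigma_s=\int vv^\top f_s$ and $J_s=\int\nabla f_s\nabla f_s^\top/f_s$. Both $f_s$ and its gradient vanish on the boundary of the cube. Integration by parts gives $\int v\,\nabla f_s^\top=-I$, so $\Sigma_s\succeq J_s^{-1}$ by Cauchy--Schwarz. It also gives
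\[
 J_s=-\int(\nabla^2\log f_s)f_s=sG+\frac{\pi^2}2\diag\Bigl(\int\sec^2(\pi v_i/2)f_s(v)\,dv\Bigr).
\]
The $i$-th marginal of $f_s$ is $\cos^2(\pi v_i/2)$ times an even log-concave function, and such a function is nonincreasing in $\abs{v_i}$. The function $\sec^2(\pi v_i/2)$ increases with $\abs{v_i}$. By Chebyshev's association inequality, its mean under $f_s$ is at most its mean under $f$, which is $2$. Hence $J_s\preceq sG+\pi^2I$, and
\[
 -\log\Phi(1)=\frac12\int_0^1\tr(G\Sigma_s)\,ds\ge\frac12\int_0^1\tr\bigl(G(sG+\pi^2I)^{-1}\bigr)ds=\frac12\log\det(I+G/\pi^2).\qquad\qed
\]

\section{Proof of Lemma~\ref{lem:meta} (metastability)}\label{app:meta}
The hypotheses imply $\mu\ge L^{-1/4}$ and $L\ge\mu_0^{-4}$. By taking $\mu_0$ small we may assume that $L$ and $\mu L$ exceed any given constant. Here $g(m)=\tanh((1+\mu^2)m)$. Uniformly for $y\in[0,2]$,
\[
 g(y\mu)-y\mu=\mu^3\bigl(y-y^3/3+O(\mu^2)\bigr),\qquad g'(y\mu)=1+\mu^2\bigl(1-y^2+O(\mu^2)\bigr).
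\]
Put $m_1=1.2\mu$ and $m_2=1.5\mu$. These expansions and the concavity of $g$ on $[0,1]$ give
\begin{equation}
\begin{gathered}
 g(m)\ge m\text{ on }[0,m_2],\qquad g(m)-m\ge\mu^3/4\text{ on }[m_1,m_2],\qquad g'\le1-\mu^2/4\text{ on }[m_1,1],\\
 g(m)-m\le2\mu^3\text{ on }[0,2\mu],\qquad g(m)\le m\text{ on }[2\mu,1].
\end{gathered}\label{eq:drift}
\end{equation}
The chain moves by at most $2/L$ per step, and the conditional variance of $X_t$ is at least $\frac14$. Define
\[
 \xi_t=X_t-g(M_t),\qquad V_n(m)=\E^m\sum_{t<n}X_t,\qquad\tau=\min\{t:M_t\le0\}.
\]
The function $V_n$ is odd and nondecreasing. The symbols from time $\tau$ on therefore have nonpositive conditional means, and
\begin{equation}
 \chi\le\E^1\tau. \label{eq:chitau}
\end{equation}

\emph{Step 1: the chain stays in a well.} We show that, if $M_0\ge m_2$, then
\begin{equation}
 \Pp\bigl(\min_{t\le n}M_t<m_1\bigr)\le p(n):=n^2e^{-\mu^4L/8}\le n^2L^{-12}. \label{eq:stay}
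\end{equation}
Let $t$ be the first time with $M_t<m_1$, and let $s-1$ be the last earlier time with $M_{s-1}\ge m_2$. Then $M_t-M_s\le-0.3\mu+2/L\le-\mu/4$, and $M_i\in[m_1,m_2)$ for $s\le i<t$. By \eqref{eq:chain} and \eqref{eq:drift},
\[
 \sum_{i=s}^{t-1}\xi_i\le-\frac{\mu L}4-\frac{(t-s)\mu^3}4\le-\frac12\sqrt{(t-s)\mu^4L}.
\]
For fixed $s<t$, the Azuma--Hoeffding inequality bounds the probability of this event by $e^{-\mu^4L/8}$. A union bound over $(s,t)$ gives \eqref{eq:stay}.

For $t\le\min\{T,e^{\mu^4L/20}\}$ we have $p(t)\le e^{-\mu^4L/40}\le\mu/10$. Thus $\E^1X_t=\E^1g(M_t)\ge m_1-2p(t)\ge\mu$, which proves the lower bound in \eqref{eq:chi}.

\emph{Step 2: the chain eventually leaves the well.}
Let $\alpha=32\mu^3L$ and $e_0=e^{-96\mu^4L}$, and let $F$ have derivative $F'(m)=(2-m)e^{-\alpha\min\{m,3\mu\}}$. Then $F''\le-e_0$ almost everywhere, and $F''\le-e_0-\alpha F'$ below $3\mu$. For $m\ge2\mu$, Taylor's formula and \eqref{eq:drift} give $\E^mF(M_1)-F(m)\le-e_0/(8L^2)$. For $0<m\le2\mu$, every $y$ within $2/L$ of $m$ has $y<3\mu$ and $F'(y)\ge F'(m)/2$, so
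\[
 \E^mF(M_1)-F(m)\le\frac{2\mu^3}LF'(m)-\frac1{8L^2}\Bigl(e_0+\frac\alpha2F'(m)\Bigr)=-\frac{e_0}{8L^2}.
\]
Since $F(1)-F(-2/L)\le3$, optional stopping gives $\E^1\tau\le24L^2/e_0$. With \eqref{eq:chitau}, this is the upper bound in \eqref{eq:chi}.

\emph{Step 3: the chain reaches a well quickly.}
Let $\varsigma=\min\{t:\abs{M_t}\ge m_2\}$. For $\abs m\le m_2$,
\[
 \E^mM_1^2-m^2=\frac2Lm\,(g(m)-m)+\frac1{L^2}\E^m(X_0-m)^2\ge\frac1{4L^2}.
\]
Hence $\E^m\varsigma\le4L^2$ for every $m$. Let $w=\lceil8L^2\rceil$ and $t\ge w$. From any state at time $t-w$, the chain reaches $\{\abs m\ge m_2\}$ by time $t$ with probability at least $\frac12$. By \eqref{eq:stay} and symmetry,
\begin{equation}
 \E^m\abs{M_t}\ge\tfrac12m_1(1-p(w))\ge\mu/2\qquad\text{for all $m$ and all }t\ge w. \label{eq:amplitude}
\end{equation}

\emph{Step 4: two chains in the same well merge.}
Couple the chains started at $1$ and at $m_2$, and let $\Delta_t\ge0$ be their difference. While the lower chain is at least $m_1$, \eqref{eq:drift} shows that the conditional mean of $\Delta_{t+1}$ is at most $(1-\mu^2/(4L))\Delta_t$. So $\E\Delta_w\le e^{-2\mu^2L}+2p(w)\le L^{-2}$. While the two symbol sequences agree, $\Delta_t$ shrinks by the factor $1-1/L$ at each step, and the conditional probability of a disagreement at time $t$ is at most $\Delta_t$. The probability of any disagreement from time $w$ on is therefore at most $L\,\E\Delta_w\le1/L$. Consequently
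\begin{equation}
 V_k(m_2)\ge V_k(1)-2w-2k/L. \label{eq:merge}
\end{equation}

\emph{Step 5: the carrier property.}
Suppose that $k=\mu\chi/16$ is an integer and $k<\mu^2T/16$. Then $\chi<\mu T$, so \eqref{eq:chi} gives $\chi\ge\mu L^5$ and $k\ge L^3$. Let $q=\Pp^1(\tau\le k)$. By monotonicity, from every state the chain reaches $[-1,0]$ within $k$ steps with probability at least $q$. Thus $\E^1\tau\le k/q$, and \eqref{eq:chitau} gives $q\le k/\chi=\mu/16$.

For $t\le k$ we have $\E^1M_t\ge\E^1\abs{M_t}-2q$. Also $\sum_{t<k}X_t=\sum_{t<k}M_t+L(M_k-M_0)$ by \eqref{eq:chain}. With \eqref{eq:amplitude},
\[
 V_k(1)\ge\frac\mu2(k-w)-\frac{\mu k}8-2L .
\]
Now start from any $m$. The sums of $X_t$ over $[0,k)$ and over $[\varsigma,\varsigma+k)$ differ by at most $2\varsigma$. The second sum, multiplied by the sign of $M_\varsigma$, has mean $\E V_k(\abs{M_\varsigma})\ge V_k(m_2)$. Using \eqref{eq:merge} and $L^2\le k/L$,
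\[
 \E^m\Bigl|\sum_{t<k}X_t\Bigr|\ge V_k(m_2)-8L^2\ge\frac38\mu k-\frac{Ck}L\ge\frac{\mu k}4 .
\]
By the Markov property at time $s$, the second condition in \eqref{eq:carrier} holds with $K=16/\mu^2$. The first holds because $\chi=16k/\mu$. \qed

\section{Proof of the Lower Bound in Theorem~\ref{thm:main}(a)}\label{app:gamma}
Let $\tilde r=r/(10\max\{1,B\})$ and $R=\diag(\tilde r_1,\ldots,\tilde r_T)$. Apply Lemma~\ref{lem:info} with $\theta^\circ=0$ and $\theta_j=\tilde r_ju_j$ for $j\le T$. Then $d=0$ and $Z^\top Z=RGR$, where $G_{ij}=\sum_{t\le T}X_{t-i}X_{t-j}$. Put $y_j=\lambda n_j\tilde r_j^2/2$ and $Y=\sum_j\log(1+y_j)$. By concavity, $Y\ge\lambda\Gamma_T(r)/(200\max\{1,B^2\})$. It is therefore enough to show that, for every $\theta$ with $\norm\theta_1\le\frac1{10}$,
\begin{equation}
 \E_\theta\log\det(I+\lambda RGR)\ge Y/2. \label{eq:gram}
\end{equation}

We first bound two moments of $G$. Write $X_t=\xi_t+\tanh((\theta*X)_t/2)$. For any vector $a$, the martingale sum $\sum_ta_t\xi_t$ has second moment at least $(1-\frac1{400})\norm a_2^2$. By Lemma~\ref{lem:variance} and Young's inequality, the centered variable $\sum_ta_t\tanh((\theta*X)_t/2)$ has $L^2$ norm at most $\norm a_2/19$. So $\E(\sum_ta_tX_t)^2\ge\frac12\norm a_2^2$, and summing over the rows of the design gives $\E G\succeq\frac12\diag(n_j)$. The diagonal of $G$ is deterministic. For $i\ne j$, the entry $G_{ij}$ satisfies the hypothesis of Lemma~\ref{lem:variance} with $c_t\le2$ and $\sum_tc_t=2\min\{n_i,n_j\}$. Hence $\Var G_{ij}\le5\min\{n_i,n_j\}$.

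The rest follows the argument of \citet{aggarwal}. Let $D=\diag(1+y_j)$ and $E=\lambda D^{-1/2}R(G-\E G)RD^{-1/2}$. Then $\tr E=0$, $I+\lambda RGR\succeq D^{1/2}(I+E)D^{1/2}$, and
\[
 \omega:=\E\norm E_F^2\le5\sum_{i,j}\frac{\lambda^2\tilde r_i^2\tilde r_j^2\min\{n_i,n_j\}}{(1+y_i)(1+y_j)} .
\]
Using $\min\{n_i,n_j\}\le\sqrt{n_in_j}$ and $\sqrt{2y}\le1+y$ gives $\omega\le5\lambda\norm{\tilde r}_1^2\le\frac1{20}$. Using $\min\{n_i,n_j\}\le n_j$ and $y/(1+y)\le\log(1+y)$ gives $\omega\le10\lambda\norm{\tilde r}_2^2\,Y\le Y/10$.

By Markov's inequality, $\norm E_{\rm op}\le\frac12$ with probability at least $\frac45$. On this event the bound $\log(1+z)\ge z-z^2$, valid for $\abs z\le\frac12$, shows that the log-determinant in \eqref{eq:gram} is at least $Y-\norm E_F^2$. Off this event it is nonnegative. Its mean is thus at least $\frac45Y-\frac1{10}Y\ge Y/2$. \qed

\end{document}
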